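\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bF}{\mathbf F}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\half}{\tfrac12}
\newcommand{\wh}{\widehat}
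\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Anticyclotomic $p$-adic $L$-functions and Petersson products without denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collins expressed the anticyclotomic $p$-adic $L$-function of a newform as a product of two families of Petersson inner products, divided by an auxiliary $L$-value. We prove an integral formula of this kind for every newform of weight at least two, every imaginary quadratic field, every conductor and every split prime, including $2$. Under Collins's hypotheses we replace the auxiliary value by a ratio of Petersson norms. This ratio is $1$ under the Heegner hypothesis, and we show that it is integral at every prime not dividing the level. The main tool is a $p$-adic bound for Petersson products against CM forms whose proof uses no congruence modules.
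\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic newform, let $K$ be an imaginary quadratic field in which $p$ splits, and let $\Xi$ be an anticyclotomic family of Hecke characters of $K$. Using Ichino's triple product formula, Collins \cite{Col} wrote the $p$-adic $L$-function of these data in terms of two families of CM forms:
\begin{equation}\label{eq:collins}
\cL(f,\Xi^{-1})=\frac{\mathcal C}{(*)_{f,\ell}\,L_p^*(f,\eta^{-1},0)}\,
\langle f\mathbf g_\Phi,\mathbf g_\Psi\rangle\,
\langle f^\rho\mathbf g_{\Phi^\rho},\mathbf g_{\Psi^\rho}\rangle .
\end{equation}
Here $\mathcal C$ is a unit, and the denominator depends on an auxiliary prime $\ell$ and character $\eta$. He assumes that $p$ and the discriminant are odd, that $f$ has trivial character, and that the level, discriminant and conductor are pairwise coprime. The equality holds only after inverting $p$, and only if the denominator is nonzero. In this paper we remove these hypotheses, prove that all terms are integral, and identify what should replace the denominator.

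The function $\cL(f,\Xi^{-1})$ was constructed from toric periods under a Heegner hypothesis in \cite{BDP}. Hsieh \cite{Hs14} proved that it is integral when $p$ is odd, all local root numbers are $+1$, and the non-split part of the level is squarefree. Brooks \cite{Bro} and Liu--Zhang--Zhang \cite{LZZ} gave versions on Shimura curves, normalized by Petersson norms on those curves. Hsieh's triple product $p$-adic $L$-function \cite{Hs21} leads to a strengthening of \eqref{eq:collins}. It requires that $p$ be odd, that $f$ lie in a Hida family, that the dominant CM family be residually irreducible and $p$-distinguished, and that the gcd of the three levels be squarefree. None of these conditions is needed below.

\subsubsection*{Notations and conventions.}
Fix a prime $p$ and an isomorphism $\C\cong\C_p$, so that each complex number has a $p$-adic absolute value $|\cdot|_p$. The words \emph{integral} and \emph{unit} refer to the valuation ring $\cO$ of $\C_p$. Let $K\subset\C$ have discriminant $-D$ and norm $\Nm$, and let $p=\fp\bar\fp$ split, with $\fp$ induced by our isomorphism. We write elements of $K_p=K_\fp\times K_{\bar\fp}$ as $(x_1,x_2)$ and characters of $K_p^\times$ as $(\xi_1,\xi_2)$. We do the same at other split primes, after ordering the factors.

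A hat denotes finite adeles, and a superscript $(p)$ omits the component at $p$. Put $e(z)=e^{2\pi iz}$, and let $\be$ be the character of $\wh\Q/\wh\Z$ that agrees with $e$ on $\Q$. Whittaker models and local constants are taken with respect to $\be^{-1}$. On the upper half plane $\HH$ we write $\tau=u+iv$ and $d\mu=du\,dv/v^2$. The Petersson norm $(\ ,\ )$ is \emph{not} divided by the volume.

The curve $E=\C/\cO_K$ has good ordinary reduction. Trivialize its formal group so that $e(p^{-r})\in\mu_{p^\infty}$ maps to $(p^{-r},0)\in K_p/\cO_{K,p}$. Define $\Omega$ by $2\pi i\,dw=\Omega\,dt/t$, where $w$ and $t$ are the coordinates on $\C$ and $\mathbb G_m$. Thus $\Omega$ is the quotient of the $p$-adic CM period by the complex one.

Let $f$ have weight $k\ge2$, level $N$ and any character. Let $\sigma$ be the finite part of its unitary automorphic representation, twisted by $|\det|^{-k/2}$, and let $\omega$ be the central character of $\sigma$. Put $a(y)=\diag(y,1)$. A vector $W$ in the Whittaker model of $\sigma$ gives a cusp form $f_W=\sum_{n>0}W(a(n))e(n\tau)$, and the newvector $W^\circ$ gives $f$.

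\subsubsection*{The $p$-adic $L$-function.}
A Hecke character of type $(\mu,\nu)$ is a smooth character $\xi$ of $\wh K^\times$ with $\xi(x)=x^\mu\bar x^\nu$ for $x\in K^\times$. Its avatar $\hat\xi(t)=\xi(t)t_1^{-\mu}t_2^{-\nu}$ is trivial on $K^\times$. Let $L(f,\xi^{-1},s)=L(s+\half,\sigma\times\pi(\xi^{-1}))$ be the primitive Rankin--Selberg $L$-function, where $\pi(\cdot)$ is automorphic induction. For $\xi$ of type $(k+l,-j)$ with $l,j\ge0$, put
\begin{equation}\label{eq:Lp}
L_p(f,\xi^{-1})=\frac{l!\,(k+l-1)!}{(2\pi i)^{k+2l+1}}\;\Omega^{2(k+l+j)}\;
\frac{L^{(p)}(f,\xi^{-1},s)}{\gamma(s+\half,\sigma_p\otimes\xi_1^{-1})}\bigg|_{s=0}.
\end{equation}
We call $\xi$ \emph{self-dual} if $\xi|_{\wh\Q^\times}=\omega$, which forces $l=j$. In Collins's setting \eqref{eq:Lp} is his normalization, up to units.

Let $\cG$ and $\Gamma^-$ be the Galois groups of the $\Z_p^2$-extension and of the anticyclotomic $\Z_p$-extension of $K$. Let $\Lambda_K$ and $\Lambda$ be their rings of $\cO$-valued measures. Fix a character $\xi_0$ of one of the above types. The \emph{family of $\xi_0$} consists of all $\xi$ of these types for which $\hat\xi/\hat\xi_0$ factors through $\cG$. The value of a measure at $\xi$ is the integral of $\hat\xi/\hat\xi_0$. If $\xi_0$ is self-dual, $\Xi$ denotes the subfamily for which $\hat\xi/\hat\xi_0$ factors through $\Gamma^-$. The root number is constant on $\Xi$.

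\subsubsection*{The $\Lambda$-adic theory.}
Collins interpolates Petersson products by Hida's method \cite{Hid88}. He projects onto the CM family, and clears denominators by identifying its congruence number with a Katz $p$-adic $L$-function. That step rests on \cite{HT,Rub} and needs residual hypotheses. A residually reducible family is treated separately in \cite{BSTW}.

We show directly that the Petersson product against any binary theta series, divided by the CM period, is an integral functional on $p$-adic cusp forms (Theorem \ref{thm:bound}). On multiples of a weight one theta series, the functional is a CM value of a theta lift with an integral Fourier expansion. Since the weight one theta series have no common zero on the Igusa tower, the general case follows by a partition of unity. Reading such products as CM values of theta lifts goes back to \cite{HK,Pra}. Ehlen, Li and Schwagenscheidt \cite{ELS} used this idea to prove algebraicity results, and multiplying by auxiliary theta series is a device of Borcherds \cite{Bor}.

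A \emph{Petersson family} for $(f,\Xi)$ is a function on $\Xi$ of the form
\[ \cP(\xi)=\sum_t\xi^{-1}(t)\,\langle f_t\,g_{t,\xi},\,h_{t,\xi}\rangle_p. \]
Here $t$ runs over a ray class group, the $f_t$ are translates of $f$, and $g_{t,\xi}$ and $h_{t,\xi}$ are theta series of $K$ of weights $j+1$ and $k+j+1$. The precise meaning is given in Definition \ref{def:family}.

\subsubsection*{Our results.}

\begin{thm}\label{thm:main}
Let $f$ be any newform of weight $k\ge2$, let $K$ be any imaginary quadratic field, let $p$ be any prime split in $K$, and let $\xi_0$ have any conductor.
\begin{enumerate}
\item[(a)] There is a unique $\cL_K\in\Lambda_K$ with $\cL_K(\xi)=L_p(f,\xi^{-1})$ for all $\xi$ in the family of $\xi_0$.
\item[(b)] Suppose that $\xi_0$ is self-dual, and let $\cL(f,\Xi^{-1})\in\Lambda$ be the image of $\cL_K$. Every Petersson family lies in $\Lambda$. If the root number is $-1$, then $\cL(f,\Xi^{-1})=0$. If it is $+1$, there are a Petersson family $\cP$, a nonzero $C\in\cO$ and an element $\gamma\in\Gamma^-$ with
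\[ C\,[\gamma]\,\cL(f,\Xi^{-1})=\cP^2\qquad\text{in }\Lambda. \]
\end{enumerate}
\end{thm}

One would like $C$ to be a unit. The next theorem computes the constant in a range containing all of Collins's cases. The normalizations are specified in Section \ref{sec:constant}.

\begin{thm}\label{thm:constant}
Suppose also that $f$ has trivial character, that $\xi_0$ is self-dual of conductor $c$ with $(N,cD)=(p,c)=1$, and that the root number is $+1$. Let $f_B$ be a real transfer of $f$ to the Shimura curve determined by $N$ and $K$, and put $\beta=(f,f)/(f_B,f_B)$. Let $h$ be a CM point of conductor prime to $p$, at which $f_B$ has normalized value $f_B[h]$. Then $\beta f_B[h]^2\in\cO$, and there is a Petersson family $\cP_h$ with
\[ \cP_h^2=u_h\cdot\beta f_B[h]^2\cdot\cL(f,\Xi^{-1}),\qquad u_h\in\Lambda^\times. \]
\begin{enumerate}
\item[(a)] If every prime dividing $N$ splits in $K$, then $\beta f_B[h]^2$ is a unit for some $h$.
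\item[(b)] If $p\nmid N$ and $f_B$ is integrally normalized, then every $f_B[h]$ is integral and some $f_B[h]$ is a unit. So the best of these constants is $\beta$.
\end{enumerate}
\end{thm}

Part (a) needs no hypothesis on $f$ modulo $p$. In particular it covers the residually reducible forms that motivated \cite{Col}. Part (b) has the following consequence.

\begin{cor}\label{cor:ratio}
Let $f$ have trivial character and level $N=N^+N^-$, where $N^-$ is prime to $N^+$ and is the discriminant of an indefinite quaternion algebra. Let $p$ be any prime not dividing $N$, and let $f_B$ be the integrally normalized transfer of $f$ to the Shimura curve of level $N^+$. Then $(f,f)/(f_B,f_B)$ is integral at $p$.
\end{cor}

Prasanna \cite{Pra} proved this by Iwasawa theory for squarefree $N$, excluding an explicit finite set of primes. He also showed that $\beta$ is not a unit when $f$ satisfies suitable level-lowering congruences. For such $f$ no $\cP_h$ gives a unit constant, and neither does \eqref{eq:collins}: we will see that $\beta$ always divides its auxiliary $L$-value. We do not determine the best constant for arbitrary ramification, and the optimality in (b) refers to the families $\cP_h$.

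\section{A bounded Petersson functional}

Write $G=\mathrm{SL}_2$, let $\cN=\{n(u)\}$ be its upper unipotent subgroup, and put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Local Haar measures give volume $1$ to the groups of integral points.

\subsection{$p$-adic modular forms}

For $r\ge2$, let $U_r\subset G(\Z_p)$ consist of the matrices with bottom row congruent to $(0,1)$ modulo $p^r$. For a compact open subgroup $U\subset G(\wh\Q^{(p)})$, put $\Gamma(U,r)=G(\Q)\cap UU_r$. This group is torsion-free.

Let $\bM$ be the direct sum, over all weights, of the spaces of modular forms on some $\Gamma(U,r)$. Let $\bS_m\subset\bM$ be the cusp forms of weight $m$. For $F=\sum F_m\in\bM$, let $\|F\|$ be the largest $p$-adic absolute value of a coefficient of the sum of the Fourier expansions of the $F_m$. The group $G(\wh\Q^{(p)})$ acts on $\bM$ by $gF=F|\gamma^{-1}$, where $\gamma\in G(\Q)$ is close to $g$ away from $p$ and close to $1$ at $p$. We use two consequences of Katz's theory \cite{Ka75,Ka76}; see also \cite[Ch.~3]{Hid04}.
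\begin{enumerate}
\item[(K1)] The action is isometric. For small $U$, the reduction of $\{F\in\bM^U:\|F\|\le1\}$ is, equivariantly, the coordinate ring of the Igusa tower of tame level $U$ over $\overline{\mathbb F}_p$, cusps included.
\item[(K2)] Let $F=\sum F_m$ have level $\Gamma(U,r)$. Let $w_1,w_2\in K$ be a $\Z_p$-basis of $\cO_{K,p}$ with $w_1/w_2\in\HH$ and $w_2\equiv(1,0)\bmod p^r$. Then $|\sum_m(\Omega/w_2)^mF_m(w_1/w_2)|_p\le\|F\|$.
\end{enumerate}
The sum in (K2) is the value of $F$ at a trivialized CM elliptic curve.

\subsection{The functional}

If $(V,Q)$ is an even-dimensional quadratic space over $\Q$, then $G(\wh\Q)$ acts on the Schwartz space $\cS(\wh V)$ by the Weil representation. We normalize it by $n(u)\phi=\be(uQ)\phi$. For a function of two variables put
\[ \wt\phi(c,n)=\int\phi(c,d)\,\be(nd)\,dd. \]
On the hyperbolic plane $Q=cd$ we have $\wt{g\phi}(w)=\wt\phi(wg)$. Away from $p$, both the Weil representation and $\phi\mapsto\wt\phi$ preserve $\cO$-valued functions.

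We give $K$ the form $\Nm$. At a split prime we identify it with the hyperbolic plane by $(c,d)=(x_2,x_1)$. Let $\phi_r\in\cS(K_p)$ be such that $\wt\phi_r$ is the characteristic function of $(0,1)+p^r\Z_p^2$. For $\phi\in\cS:=\cS(\wh K^{(p)})$, put
\[ \theta^-_{m,r}(\phi)=\sum_{x\in K}(\phi\otimes\phi_r)(x)\,\bar x^{m-1}e(-|x|^2\bar\tau). \]
For $m\ge2$ this is the complex conjugate of a CM cusp form of weight $m$. The function $\phi_r$ plays the role of the passage from $h$ to $h^\natural$ in \cite{Col}.

Put $\bS=\bigoplus_{m\ge3}\bS_m$, and give $\bS\otimes\cS$ the supremum norm. For a $U$-invariant tensor $\bF=\sum F_\nu\otimes\phi_\nu$ of weight $m$, and for large $r$, define
\begin{equation}\label{eq:ell}
\ell_U(\bF)=(2i\Omega^2)^{m-1}\int_{\Gamma(U,r)\bs\HH}\sum_\nu F_\nu\,\theta^-_{m,r}(\phi_\nu)\,v^m\,d\mu.
\end{equation}
We extend $\ell_U$ linearly to $(\bS\otimes\cS)^U$. If $U'\subset U$, then $\ell_{U'}=\ell_U\circ\Tr_{U/U'}$. For a function $h$ on $\Z_p$, let $\bF_h$ be obtained by multiplying the $n$th Fourier coefficient of $\bF$ by $h(n)$.

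\begin{lem}\label{lem:twist}
The value \eqref{eq:ell} is independent of large $r$. If $h$ is locally constant, then $\ell_U(\bF_h)=h(0)\ell_U(\bF)$.
\end{lem}

\begin{proof}
The integral is $\vol(U_r)^{-1}$ times a $G(\Q_p)$-invariant pairing of $\bF$ with $\phi_r$. Suppose that $U_{r_0}$ fixes $\bF$. This group is transitive on $(0,1)+p^{r_0}\Z_p^2$. So if $\wt\phi$ is supported in that set, the pairing of $\bF$ with $\phi$ depends only on $\int\wt\phi$. This gives the first claim. For $u\in\Q_p$, the matrix $n(u)$ fixes $(0,1)$ and preserves volumes, so $\ell_U$ is invariant under $n(u)$. Since $n(u)$ multiplies the $n$th coefficient by $\be(-un)$, the second claim follows.
\end{proof}

The rest of this section proves the following bound.

\begin{thm}\label{thm:bound}
For every $U$ and every $\bF\in(\bS\otimes\cS)^U$, we have $|\ell_U(\bF)|_p\le\|\bF\|$.
\end{thm}

\subsection{The split theta lift}

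Give $\Q^4$ the form $Q(\lambda)=\lambda_1\lambda_4+\lambda_2\lambda_3$. For $z,z'\in\HH$ put $\eta=\operatorname{Im}z\cdot\operatorname{Im}z'$ and
\[ X=-\lambda_1zz'+\lambda_2z+\lambda_3z'+\lambda_4,\qquad Y=-\lambda_1z\bar z'+\lambda_2z+\lambda_3\bar z'+\lambda_4. \]
Then $|X|^2-|Y|^2=4\eta Q$. For $\phi\in\cS(\wh\Q^4)$, the theta kernel
\[ \Theta^{(k)}=v\,(4\eta)^{-k}\sum_{\lambda\in\Q^4}\phi(\lambda)\,\bar X^k\,e(-Q(\lambda)\tau)\,e^{-\pi v|X|^2/\eta} \]
has weight $k$ in each of $z$ and $z'$, while $v^k\Theta^{(k)}$ has weight $-k$ in $\tau$. Write $\wt\phi$ for the Fourier transform in $\lambda_4$.

Let $\cU\subset G(\wh\Q)$ be compact open, with $\Gamma=G(\Q)\cap\cU$ torsion-free. The $\Gamma$-orbits on $\Q^2-\{0\}$ are those of the vectors $(0,1)g$, for $g\in\cN(\Q)\bs G(\Q)/\Gamma$. Let $\wid(g)$ be the width of the cusp $\infty$ for $g\Gamma g^{-1}$. For a function $A$ on $\cN(\wh\Q)\bs G(\wh\Q)/\cU$ we have
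\begin{equation}\label{eq:unfold}
\sum_g\wid(g)A(g)=\vol(\cU)^{-1}\int_{\cN(\wh\Q)\bs G(\wh\Q)}A(g)\,dg.
\end{equation}

The next formula is a case of \cite[Theorem 14.3]{Bor}. We include a proof because the exact constant matters.

\begin{prop}\label{prop:lift}
Let $F$ be a cusp form of weight $k\ge2$ on $\Gamma$, and let $\cU$ fix $\phi$. Then
\[ (2i)^k\int_{\Gamma\bs\HH}F\,v^k\,\Theta^{(k)}\,d\mu
=\sum_{s,s'>0}\Big(\sum_g\wid(g)\,a_{ss'}(F|g^{-1})\,\wt{g\phi}(0,s,s',1)\Big)e(sz+s'z'). \]
In particular the left side is a holomorphic cusp form of weight $k$ in each variable.
\end{prop}

\begin{proof}
Poisson summation in $\lambda_4$ gives $\Theta^{(k)}=\sum_w\Theta^{(k)}_w$, where $w=(\lambda_1,n)\in\Q^2$ and $n$ is the dual variable. The group $G(\Q)$ permutes the terms through its linear action on $w$. Put $\varsigma=s\operatorname{Im}z+s'\operatorname{Im}z'$ and
\[ I_k(n)=\int_\R(t-i\varsigma)^ke^{-\pi v(t^2+\varsigma^2)/\eta}e(-nt)\,dt. \]
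Then
\[ \Theta^{(k)}_{(0,n)}=v(4\eta)^{-k}\sum_{s,s'}\wt\phi(0,s,s',n)\,e(-ss'\tau)\,e\big(n\operatorname{Re}(sz+s'z')\big)\,I_k(n). \]

Integration by parts gives $\partial_v(v^{k-1}I_{k-2}(0))=(\pi/\eta)v^{k-1}I_k(0)$. So the contribution of $w=0$ is a multiple of the integral of $d(F\,v^{k-2}\Theta_0^{(k-2)}d\tau)$. It vanishes by Stokes' theorem, since $F$ is cuspidal.

The orbit of $(0,1)g$ unfolds to the integral of $(F|g^{-1})\,v^k\,\Theta^{(k)}_{(0,1)}$ over a strip of width $\wid(g)$, with $\phi$ replaced by $g\phi$. The integral over $u$ selects the coefficient $a_{ss'}(F|g^{-1})$, which forces $ss'>0$. The integral over $v$ leaves
\[ \frac{(k-1)!}{(4\pi)^k}\int_\R(t+i\varsigma)^{-k}e(-t)\,dt. \]
This equals $(2i)^{-k}e^{-2\pi\varsigma}$ if $\varsigma>0$, and $0$ if $\varsigma<0$, which proves the formula. Applying it to orthogonal translates of $\phi$ gives the expansions at the other cusps.
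\end{proof}

A \emph{basic theta series} is a weight one form $\theta=\sum_{y\in K}\phi'(y)e(|y|^2\tau)$, where $\phi'$ is $\cO$-valued and its component at $p$ is the characteristic function of $\cO_{K,p}$. The group $G(\wh\Q^{(p)})$ permutes these series through the Weil representation for $-\Nm$. We say that $U$ fixes $\theta$ if it fixes $\phi'$.

\begin{lem}\label{lem:seesaw}
Let $\theta$ be basic, let $F\in\bigoplus_{k\ge2}\bS_k$, and let $\phi\in\cS$ be $\cO$-valued. If $U$ fixes all three, then $|\ell_U(\theta F\otimes\phi)|_p\le\|F\|$.
\end{lem}

\begin{proof}
Fix $r$ such that $F=\sum F_k$ has level $\Gamma(U,r)$. Let $\delta\in\Z_p^\times$ be the image of $\sqrt{-D}$. Choose a $\Z$-basis $w_1,w_2$ of $\cO_K$ with $z=w_1/w_2\in\HH$ that is $p$-adically very close to $(0,-\delta),(1,0)$. This is possible because $G(\Z)$ is dense in $G(\Z_p)$. Put $z'=z/D$, so that $4\eta=|w_2|^{-4}$.

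The map $\lambda\mapsto(x,y)=(w_2^2X,|w_2|^2Y)$ identifies $(\Q^4,Q)$ with $(K^2,\Nm x-\Nm y)$. At $p$ it is as close as we like to
\[ x=(\lambda_4,\lambda_1),\qquad y=(-\delta\lambda_3/D,\,-\delta\lambda_2). \]
Let $\phi''(\lambda)=(\phi\otimes\phi_r)(x)\,\phi'(y)$. Then $\wt{\phi''}$ has as its component at $p$ the characteristic function of
\begin{equation}\label{eq:supp}
(\lambda_1,n)\in(0,1)+p^r\Z_p^2,\qquad\lambda_2,\lambda_3\in\Z_p.
\end{equation}

Let $\Psi_k(z,z')$ be the lift of $(F_k,\phi'')$ given by Proposition \ref{prop:lift}, now with $z,z'$ variable. The component of $\phi''$ at $p$ is invariant under translation of either variable by $\Z_p$. So $\Psi=\sum\Psi_k$ lies in $\bM\otimes\bM$, and its level at $p$ depends only on $r$. By \eqref{eq:supp}, only cosets represented by elements $g\in G(\Q)\cap U_r$ contribute to its expansion. For these, $\wid(g)$ is a unit, $\wt{g\phi''}$ is $\cO$-valued, and $\|F|g^{-1}\|=\|F\|$ by (K1). Hence every coefficient of $\Psi$ has absolute value at most $\|F\|$.

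At our chosen point we have $w_2^{-2k}\Theta^{(k)}=v\,\theta\,\theta^-_{k+1,r}(\phi)$. Therefore
\[ \ell_U(\theta F\otimes\phi)=\sum_k(\Omega/w_2)^{2k}\,\Psi_k(z,z'). \]
Now apply (K2) in each variable, with the bases $(w_1,w_2)$ and $(w_1/D,w_2)$.
\end{proof}

\subsection{Theta series of weight one}

We need to know that basic theta series are plentiful, both modulo $p$ and over $\C$.

\begin{lem}\label{lem:unity}
Let $U'$ be a sufficiently small open normal subgroup of $U$. There are basic theta series $\theta_\nu$ and forms $u_\nu\in\bM$ with $\|u_\nu\|\le1$, all fixed by $U'$, such that $A=\Tr_{U/U'}\sum u_\nu\theta_\nu$ satisfies $\|A-1\|<1$.
\end{lem}

\begin{proof}
The series $\theta_0=\sum_{y\in\cO_K}e(|y|^2\tau)$ has constant term $1$. So its zeros modulo $p$ lie over finitely many $j$-invariants. An ordinary elliptic curve is linked to infinitely many others by isogenies of square degree prime to $p$. Hence at each non-cuspidal point of the Igusa tower, some translate of $\theta_0$ is nonzero. The same holds at the cusps, since $G(\wh\Q^{(p)})$ permutes the cusps of the modular curves transitively. Thus the translates of $\theta_0$ generate the unit ideal modulo $p$. By (K1), there are integral $u'_\nu$ with $\|\sum u'_\nu\theta_\nu-1\|<1$. Let $U'$ fix all these forms.

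The group $U/U'$ acts freely on the non-cuspidal points of the Igusa tower of level $U'$. Indeed, an automorphism of an elliptic curve that is trivial on its formal group is trivial. The stabilizers of cusps are subquotients of $\cN(\wh\Q^{(p)})$, so their orders are prime to $p$. The trace is therefore surjective on coordinate rings. By (K1), there is an integral $t\in\bM^{U'}$ with $\|\Tr_{U/U'}t-1\|<1$. Take $u_\nu=tu'_\nu$.
\end{proof}

The proof of the next lemma is an instance of the Burger--Sarnak principle \cite{BS}.

\begin{lem}\label{lem:span}
If $m\ge3$, every form in $\bS_m$ is a finite sum of products $\theta F$ with $\theta$ basic and $F\in\bS_{m-1}$.
\end{lem}

\begin{proof}
Fix the level $r$ at $p$. The products span a $G(\wh\Q^{(p)})$-stable subspace of an admissible unitary representation. If the lemma fails, some $h\ne0$ of this level at $p$ is orthogonal to all of them.

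There is a nonzero cuspidal basic theta series $\theta$. To get one, alter $\theta_0$ at a prime $q\ne p$, using the difference of the characteristic functions of $1+q^n\cO_{K,q}$ and $\epsilon+q^n\cO_{K,q}$. Here $\epsilon$ is a unit of norm one that is not congruent to a root of unity of $K$. The constant terms vanish because $\epsilon$ commutes with the Weil representation, and the coefficient of $e(\tau)$ is $1$.

View all forms as functions on $G(\Q)\bs G(\mathbb A)$, a space of volume one. Let $\partial$ and $L$ be the raising and lowering operators. Let $h_t$ and $\theta_t$ be the unit vectors along $\partial^th$ and $\partial^t\theta$. Then
\[ Lh_t=-\sqrt{t(m+t-1)}\,h_{t-1},\qquad L\bar\theta_t=(t+1)\bar\theta_{t+1}. \]
Put $b_t=\binom{m+t-1}{t}^{-1/2}$. For an integer $T>0$ and $g\in G(\Q_q)$, consider the function of weight $m-1$
\[ \Psi=\sum_{t<T}(1-t/T)\,b_t\,h_t\,\overline{g\theta_t}.
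\qquad\text{It satisfies}\qquad
L\Psi=\frac1T\sum_{t<T}(t+1)\,b_t\,h_t\,\overline{g\theta_{t+1}}. \]

If $F$ is holomorphic, then $LF=0$. So $\langle h_t,F\cdot g\theta_t\rangle$ is a multiple of $\langle h,F\cdot g\theta\rangle=0$. Hence $\Psi$ is orthogonal to the holomorphic cusp forms of weight $m-1\ge2$. The spectral decomposition and Selberg's bound \cite{Sel} now give, for the $L^2$-norms,
\[ \|L\Psi\|_2^2\ge\tfrac3{16}\|\Psi\|_2^2. \]

Let $g\to\infty$. Matrix coefficients of $G(\Q_q)$ on the orthogonal complement of the constants tend to zero. So the products $h_t\overline{g\theta_{t'}}$ become orthonormal in the limit. There $\|\Psi\|_2^2\ge1$, while
\[ \|L\Psi\|_2^2=T^{-2}\sum_{t<T}(t+1)^2b_t^2\le2/T, \]
because $m\ge3$. This is a contradiction for large $T$.
\end{proof}

\subsection{Proof of the bound}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Write $\bF=\sum F_\nu\otimes\phi_\nu$, where the $\phi_\nu$ are characteristic functions of disjoint sets. Then $\|\bF\|=\max\|F_\nu\|$. Take $U'$ and $A$ as in Lemma \ref{lem:unity}, with $U'$ fixing every $F_\nu$ and $\phi_\nu$. For an integral $X\in\bM^U$, we have
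\[ \ell_U(AX\bF)=\sum_\nu\ell_{U'}(\theta_\nu u_\nu X\bF). \]
By Lemma \ref{lem:seesaw}, this has absolute value at most $\|\bF\|$. Since $1-(1-A)^n$ has the form $AX$, we get
\[ \big|\ell_U(\bF)-\ell_U\big((1-A)^n\bF\big)\big|_p\le\|\bF\|\qquad\text{for all }n. \]

By Lemma \ref{lem:span}, each $F_\nu$ is a sum of products $\theta F$. Choose $U''\subset U'$ fixing all the factors. Lemma \ref{lem:seesaw} gives $|\ell_{U''}((1-A)^n\bF)|_p\le C\|1-A\|^n$, with $C$ independent of $n$. On $U$-invariant tensors, $\ell_{U''}=[U:U'']\ell_U$. Letting $n\to\infty$ proves the theorem.
\end{proof}

Thus $\ell_U$ extends to the completion of $(\bS\otimes\cS)^U$. For a nearly holomorphic form $\bF$, which is a polynomial in $1/v$, let $\bF^{\mathrm{hol}}$ be the constant term.

\begin{cor}\label{cor:nearly}
Let $\bF$ be $U$-invariant, cuspidal and nearly holomorphic, of weight $m$ and of degree $t$ in $1/v$, where $m-2t\ge3$. Then the right side of \eqref{eq:ell} equals $\ell_U(\bF^{\mathrm{hol}})$.
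\end{cor}

\begin{proof}
By \cite[Lemma 7]{Shi}, $\bF=\sum_{s\le t}\delta^s\bF_s$, where $\delta$ is the Maass--Shimura operator and the $\bF_s$ are holomorphic cusp forms. Only $\bF_0$ contributes to the integral. Also $(\delta^s\bF_s)^{\mathrm{hol}}=(\bF_s)_h$ with $h(n)=n^s$. By continuity, Lemma \ref{lem:twist} holds for continuous $h$. So $\ell_U$ kills the terms with $s\ge1$.
\end{proof}

\section{Constructing the $p$-adic $L$-function}

We now prove Theorem \ref{thm:main}(a). We follow Hida's Rankin--Selberg method \cite{Hid88}, with $\ell_U$ in place of the projection onto a Hida family. For primitive Euler factors in the ordinary case, compare \cite{CH}.

\subsection{The global integral}

A \emph{datum} at a prime $q\ne p$ is a triple $(W_q,\phi_q,\Phi_q)$ in $\sigma_q\times\cS(K_q)\times\cS(\Q_q^2)$. For almost all $q$ we take the \emph{standard} datum, consisting of $W_q^\circ$ and the characteristic functions of $\cO_{K,q}$ and $\Z_q^2$. Let $U=\prod U_q$ fix the data. Let $\xi$ have type $(k+l,-j)$. At $p$ we take $(W_p^\circ,\phi_r,\Phi_p)$ with $r$ large, where
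\[ \wt\Phi_p(c,n)=\xi_2(c)\,(\omega_p\xi_1^{-1})(n)\quad\text{on }(\Z_p^\times)^2, \]
and $\wt\Phi_p=0$ elsewhere. Consider the Eisenstein series
\[ E_\xi=\frac{l!}{(-2\pi i)^{l-j+1}(-4\pi v)^j}\sum_{(c,d)\in\Q^2}\Phi(c,d)\,\frac{(c\bar\tau+d)^j}{(c\tau+d)^{l+1}}\,\frac{v^s}{|c\tau+d|^{2s}}\bigg|_{s=0}. \]
It is nearly holomorphic, of weight $l+j+1$ and degree at most $\min(l,j)$; see \cite{Ka76}. Poisson summation in $d$ gives
\[ E_\xi^{\mathrm{hol}}=\sum_{cn>0}\sgn(n)\,\wt\Phi(c,n)\,c^jn^l\,e(cn\tau)
=\sum_{cn>0}\sgn(n)\,\wt\Phi^{(p)}(c,n)\,\omega_p(n)n^{-k}\,\hat\xi_p(n^{-1},c)\,e(cn\tau), \]
where in the last sum $c$ and $n$ are $p$-adic units.

Replace the factor $\omega_p(n)n^{-k}\hat\xi_p(n^{-1},c)$ by any locally constant function of $(c,n)$. The result is an Eisenstein series of weight one. So this expansion defines a bounded measure on $(\Z_p^\times)^2$ with values in the completion of $\bM^U$. By Theorem \ref{thm:bound} and Corollary \ref{cor:nearly}, the function
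\[ \xi\longmapsto\ell_U(f_WE_\xi\otimes\phi^{(p)}) \]
is given by an element of $\Lambda_K[1/p]$. That element lies in $\Lambda_K$ if the data are \emph{integral}, meaning that $W(a(\cdot))$, $\phi^{(p)}$ and $\Phi^{(p)}$ are $\cO$-valued.

Unfolding $E_\xi$ by \eqref{eq:unfold} gives
\begin{equation}\label{eq:RS}
\ell_U(f_WE_\xi\otimes\phi^{(p)})=(-1)^{k+1+j}\,\frac{l!\,(k+l-1)!}{(2\pi i)^{k+2l+1}}\,\Omega^{2(k+l+j)}\sum_{x\in K^\times}\bc(x)\,\xi^{-1}(x)\,|x|^{-2s}\bigg|_{s=0}.
\end{equation}
Here $\bc=\prod_q\bc_q$ is the function on $\wh K^\times$ with
\[ \bc_q(x)=\vol(U_q)^{-1}\int_{\cN(\Q_q)\bs G(\Q_q)}W_q(a(\Nm x)g)\,(g\phi_q)(x)\,\Phi_q((0,1)g)\,dg, \]
and $U_p$ means $U_r$. For $t\in\wh K^{(p)\times}$ of norm $\nu$, conjugating $g$ by $a(\nu)$ shows that
\begin{equation}\label{eq:translate}
\bc(xt)=|\nu|\,\bc^t(x).
\end{equation}
The function $\bc^t$ belongs to the data $(\sigma(a(\nu))W,\ \phi(\cdot\,t),\ \Phi(\cdot\,a(\nu)))$ and the level $a(\nu)Ua(\nu)^{-1}$. This operation preserves integrality, and $|\nu|$ is a unit.

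\subsection{The local integrals}

Put $\zeta(W,\chi)=\int W(a(y))\chi(y)\,d^\times y$. The local functional equation \cite{JL} reads
\begin{equation}\label{eq:FE}
\zeta(\sigma(J)W,\omega^{-1}\chi^{-1})=\gamma(\half,\sigma_q\otimes\chi)\,\zeta(W,\chi).
\end{equation}
For a character $\chi$ of $K_q^\times$, put
\[ Z_q(\chi)=\int_{K_q^\times}\bc_q(x)\chi^{-1}(x)\,d^\times x,\qquad L_{(q)}(\chi)=L(\half,\sigma_q\times\pi(\chi^{-1})). \]
Both are rational functions on the torus of unramified twists of a given character. For standard data at a prime where $f$, $K$ and $\chi$ are unramified, the Iwasawa decomposition gives the usual identity $Z_q=L_{(q)}$.

\begin{prop}\label{prop:local}\leavevmode
\begin{enumerate}
\item[(i)] Let $q\ne p$ and $n\ge1$. There is an integral datum for which $\bc_q$ is the characteristic function of $1+q^n\cO_{K,q}$.
\item[(ii)] Let $q\ne p$. There is a finite linear combination of data with $Z_q(\chi)=L_{(q)}(\chi)$ for all unramified twists $\chi$ of $\xi_{0,q}$.
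\item[(iii)] $Z_p(\xi_p|\Nm|^{-s})=\omega_p(-1)\,\xi_2(-1)\,\gamma(s+\half,\sigma_p\otimes\xi_1^{-1})^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take $W_q^\circ$ and let $\phi_q$ be the characteristic function of $1+q^n\cO_{K,q}$. Let $\Phi_q$ be that of $(0,1)+q^{n'}\Z_q^2$ with $n'$ large, and let $U_q$ be the stabilizer of this set. The integrand is supported on $\cN(\Q_q)U_q$, and $\bc_q(x)=W_q^\circ(a(\Nm x))\phi_q(x)=\phi_q(x)$.

For (ii), equation \eqref{eq:translate} shows that the quotients $Z_q/L_{(q)}$ span a module over the ring of regular functions on our torus. By the Nullstellensatz, it is enough to show that they are regular and have no common zero.

Suppose first that $K_q$ is a field. Integrating $(g\phi_q)(x)\chi^{-1}(x)$ over the elements of norm one gives the Whittaker functions of $\pi(\chi^{-1})$ that are supported where the determinant is a norm \cite[Theorem 4.6]{JL}. Their $\mathrm{GL}_2(\Q_q)$-translates span the Whittaker model. Up to a constant, $Z_q$ is Jacquet's Rankin--Selberg integral at $\half$ for such a function. By \cite[\S14]{Jac}, the normalized integral is regular, and at each point it is a nonzero invariant trilinear form. This proves the claim.

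Suppose next that $q$ splits. Let $\Psi(h)=\wt\phi_q(h_1)\Phi_q(h_2)$, where $h_1,h_2$ are the rows of $h\in M_2(\Q_q)$. We have $(g\phi_q)(x)=\int\wt\phi_q((x_2,n)g)\,\be(-nx_1)\,dn$. Substituting $h=\left(\begin{smallmatrix}x_2&n\\0&1\end{smallmatrix}\right)g$ gives
\begin{equation}\label{eq:split}
\bc_q(x)=\frac{1}{\vol(U_q)(1-q^{-2})}\int_{\det h=x_2}\Psi(h)\,W_q(a(x_1)h)\,d_0h,
\end{equation}
where $d_0h\cdot d(\det h)$ is the additive Haar measure. So $Z_q(\chi)$ is a constant times $\zeta(W',\chi_1^{-1})$, where
\[ W'=\int_{\mathrm{GL}_2(\Q_q)}\Psi(h)\,\chi_2^{-1}(\det h)\,|\det h|\,\sigma(h)W_q\,dh. \]
By \cite{GJ}, the vectors $W'/L(\half,\sigma_q\otimes\chi_2^{-1})$ are regular in $\chi_2$. At each point they span a nonzero subrepresentation, hence all of $\sigma_q$. The functional $\zeta(\cdot,\chi_1^{-1})/L(\half,\sigma_q\otimes\chi_1^{-1})$ is regular and nonzero. This proves (ii).

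For (iii) we use \eqref{eq:split} at $p$, where the constant in front is $p^{2r}$. The first row of $h$ runs over the $U_r$-orbit of $(0,1)$, which has volume $p^{-2r}$. Hence
\[ \bc_p(x)=\int_{\Q_p}\Phi_p(-x_2,t)\,W_p^\circ\Big(a(x_1)J\mat{x_2}{-t}{0}{1}\Big)dt=W'(a(x_1)J), \]
where $W'(a(y))=\wt\Phi_p(-x_2,y)\,W_p^\circ(a(x_2y))=\wt\Phi_p(-x_2,y)$. Now apply \eqref{eq:FE} to $\sigma(J)W'$, with $\chi=\xi_1^{-1}|\cdot|^s$.
\end{proof}

\subsection{Integrality}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Uniqueness holds because the family contains all twists of $\xi_0$ by finite order characters of $\cG$.

Let $S$ be a nonempty finite set of primes other than $p$, outside which $f$, $K$ and $\xi_0$ are unramified away from $p$. For $n$ large, let $V\subset\wh\cO_K^\times$ be the subgroup of units that are $1$ modulo $q^n$ for all $q\in S$. Then $V\cap K^\times=1$, and $\bc\,\xi^{-1}$ is $V$-invariant. Choose representatives $t\in\wh K^{(p)\times}$ for $K^\times\bs\wh K^\times/V$.

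Apply \eqref{eq:RS} to the translates \eqref{eq:translate}, and sum with coefficients $|\Nm t|\,\xi^{-1}(t)$. These coefficients are given by units of $\Lambda_K$. The Dirichlet series becomes
\[ \vol(V)^{-1}\prod_qZ_q(\xi_q|\Nm|^{-s}). \]
The sign $(-1)^j\xi_2(-1)$ is a value of $\hat\xi$ at an element of order two. It is constant in the family, because $\cG$ is torsion-free.

With the data of Proposition \ref{prop:local}(ii) at the primes of $S$, we obtain $\cL_K\in\Lambda_K[1/p]$ with the required values. With the integral data of (i), the factor $\vol(V)$ cancels. We obtain an element $\cL_K^S\in\Lambda_K$ that interpolates the same values with the Euler factors at $S$ removed. Thus
\[ \cL_K^S=\cL_K\prod_{\mathfrak q\mid q\in S}P_{\mathfrak q}. \]
Here $P_{\mathfrak q}$ is a polynomial with constant term $1$ in the inverse Frobenius at $\mathfrak q$. That element has infinite order in $\cG$, so the measure $P_{\mathfrak q}$ has norm at least $1$. The norm on $\Lambda_K[1/p]$ is the Gauss norm on bounded power series in two variables, which is multiplicative. Therefore $\|\cL_K\|\le\|\cL_K^S\|\le1$.
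\end{proof}

The second variable is essential in the last step. On the anticyclotomic line, the Euler factor at an inert prime is a constant, and it may be divisible by $p$.

\section{Petersson families and the factorization}

From now on $\xi_0$ is self-dual, and $\xi\in\Xi$ has type $(k+j,-j)$. The relation between triple products and toric periods used here is the seesaw identity of \cite{HK}; see also \cite{CFJ}.

\subsection{The Shimizu lift}

Let $B=K+K\bj$ be an indefinite quaternion algebra, with $\bj x=\bar x\bj$ and $\bj^2=b>0$. Since $p$ splits, we may assume that $b$ is a $p$-adic unit. For $\lambda=x+y\bj$ we have $\Nrd\lambda=\Nm x-b\Nm y$. Put $\lambda^*=\bj\bar\lambda\bj^{-1}$. At primes split in $K$, we identify $B_q$ with $M_2(\Q_q)$ by
\begin{equation}\label{eq:matrix}
x+y\bj\longmapsto\mat{x_2}{y_2}{by_1}{x_1}.
\end{equation}

Suppose that $f$ transfers to $B^\times$. Let $\sigma_B$ be the space of lowest weight vectors in the transfer, with the action of $\wh B^\times$ twisted by $|\Nrd|^{-k/2}$. Right multiplication on $B_\R$ gives the raising operator $\partial=b^{1/2}y\,\partial_x+b^{-1/2}\bar x\,\partial_{\bar y}$. It satisfies
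\begin{equation}\label{eq:norm}
\|\partial^j\varphi\|_2^2=\frac{j!\,(k+j-1)!}{(k-1)!}\,\|\varphi\|_2^2\qquad(\varphi\in\sigma_B).
\end{equation}
For $h\in\wh B^\times$ put $\varphi_j(h)=(2\pi i\sqrt b)^{-j}\,|\Nrd h|^{-k/2}\,(\partial^j\varphi)(h)$, taking the archimedean component to be $1$.

The group $\wh B^\times\times\wh B^\times$ acts on $\sigma\otimes\cS(\wh B)$ by
\[ (h,h')(W\otimes\phi)=|\nu|\;\sigma(a(\nu))W\otimes\phi(h'^*\cdot h),\qquad\nu=\Nrd(hh'). \]
For $\cU$ small and $\Gamma=G(\Q)\cap\cU$, put
\[ I_j(W\otimes\phi)=\vol(\cU)\,(2i)^{k+j}\int_{\Gamma\bs\HH}f_W\sum_{\lambda\in B}\phi(\lambda)\,\bar x^{k+j}y^j\,e(-|x|^2\bar\tau+b|y|^2\tau)\,v^{k+j+1}\,d\mu. \]

We use Shimizu's theorem in the following form; see \cite{Shz}, \cite[\S II]{Wal} and \cite[\S2.2]{YZZ}. There is an equivariant surjection $\Sh\colon\sigma\otimes\cS(\wh B)\to\sigma_B\otimes\sigma_B$ such that, if $\Sh(\bd)=\sum\varphi\otimes\varphi'$, then
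\begin{equation}\label{eq:shimizu}
I_j((h,h')\bd)=\sum\varphi_j(h)\,\varphi'_0(h')
\end{equation}
for $j=0$. It is a tensor product of $G(\Q_q)$-invariant local maps, each of which is unique up to a scalar. The archimedean factor is the one in Proposition \ref{prop:lift}, so it is nonzero.

Equation \eqref{eq:shimizu} then holds for all $j$. Indeed, the summand for $j=0$ is $\bar x^ke(-\tau\Nrd\lambda)e^{-4\pi v|x|^2}$. The operator $\partial$ kills $\bar x$, $y$ and $\Nrd$, so $\partial^j$ multiplies the summand by $(-4\pi v\sqrt b\,\bar xy)^j$.

By uniqueness, the local map at a prime split in $B$ can be read off from Proposition \ref{prop:lift} and \eqref{eq:unfold}. In the Kirillov models, it is
\begin{equation}\label{eq:localshimizu}
\Sh_q(W\otimes\phi)(s,s')=\int_{\cN(\Q_q)\bs G(\Q_q)}W(a(ss')g)\,\wt{g\phi}(0,s,s',1)\,dg.
\end{equation}
At $p$ the coordinates are $(\lambda_1,\dots,\lambda_4)=(x_2,by_1,-y_2,x_1)$. They match \eqref{eq:matrix} up to the action of $a(b)$ in the second factor, and $a(b)$ fixes $W_p^\circ$. Let $U_0(N)\subset G(\wh\Z)$ be the closure of $\Gamma_0(N)$.

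\begin{lem}\label{lem:localshimizu}\leavevmode
\begin{enumerate}
\item[(i)] Let $\phi=\phi_r(x)H(\lambda_2,\lambda_3)$, where $H$ is supported on $\Z_p^2$ and $r$ is large. Then
\[ \Sh_p(W_p^\circ\otimes\phi)(s,s')=\vol(U_r)\,H(s,s')\,W_p^\circ(a(ss')). \]
\item[(ii)] Suppose that $f$ has trivial character, and let $\phi$ be the characteristic function of $N\Z_q\times\Z_q^3$. Then $\Sh_q(W_q^\circ\otimes\phi)=\vol(U_0(N)_q)\,W_q^\circ\otimes W_q^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) the integrand is supported on $\cN(\Q_p)U_r$, and is constant there. In (ii), if $q\nmid N$, the integral is the Hecke relation for $a_s(f)a_{s'}(f)$. If $q\mid N$, split the support of $\wt\phi$ according to whether $q\mid n$. The part with $q\mid n$ is invariant under $U_0(N/q)_q$, so it pairs to zero with the newvector. The other part gives $\vol(U_0(N)_q)W_q^\circ(a(ss'))$ for $s,s'\in\Z_q$. Finally, $W_q^\circ(a(\cdot))$ is multiplicative on $\Z_q$.
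\end{proof}

\subsection{Petersson families}

Let $\bd=\sum_\nu W_\nu\otimes\phi_\nu(x)\phi'_\nu(y)$ be an element of $\sigma^{(p)}\otimes\cS(\wh B^{(p)})$. Assume that it is fixed by $U$, and that the functions $W_\nu(a(\cdot))$, $\phi_\nu$ and $\phi'_\nu$ are $\cO$-valued. Complete each $W_\nu$ by $W_p^\circ$. Put
\[ g_\xi(\phi')=\sum_y\phi'(y)\,\xi_2(y_1)\,y^j\,e(b|y|^2\tau), \]
where $y$ runs over the elements of $K$ with $y_1\in\Z_p^\times$ and $y_2\in\Z_p$. This is a $p$-stabilized theta series of weight $j+1$. Define
\[ \langle\bd\rangle_\xi=\ell_U\Big(\sum_\nu f_{W_\nu}\,g_\xi(\phi'_\nu)\otimes\phi_\nu\Big). \]

\begin{defn}\label{def:family}
Let $V=V^{(p)}\cO_{K,p}^\times\subset\wh\cO_K^\times$ be an open subgroup. Suppose that $\xi_0$ is trivial on $V^{(p)}$, and that $V^{(p)}\times1$ fixes $\Sh^{(p)}(\bd)$. The \emph{Petersson family} attached to $(\bd,U,V)$ is
\[ \cP(\xi)=\sum_t\xi^{-1}(t)\,\langle(t,1)\bd\rangle_\xi. \]
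Here $t\in\wh K^{(p)\times}$ runs over representatives of $K^\times\bs\wh K^\times/V$, and $(t,1)\bd$ is given the conjugate level.
\end{defn}

We have $\xi_2(y_1)y^j=\hat\xi_2(y_1)$. Replacing $\hat\xi_2$ by a locally constant function gives a theta series of weight one. So $g_\xi(\phi')$ comes from an integral measure on $\Z_p^\times$ with values in the completion of $\bM$. By Theorem \ref{thm:bound}, \emph{every Petersson family lies in $\Lambda$}.

Let $W_\xi\in\sigma_p$ have Kirillov function equal to $\xi_2$ on $\Z_p^\times$ and to $0$ elsewhere. Then $\zeta(W_\xi,\xi_2^{-1})=1$, and $\cO_{K,p}^\times$ acts on $W_\xi$ through $\xi_p$. Put
\[ T_\xi(\varphi)=\sum_t\xi^{-1}(t)\,\varphi_j(t). \]
Suppose that $\Sh^{(p)}(\bd)=\varphi^{(p)}\otimes\varphi'^{(p)}$, and put $\varphi'=\varphi'^{(p)}\otimes W_p^\circ$. Then \eqref{eq:ell}, \eqref{eq:shimizu} and Lemma \ref{lem:localshimizu}(i) give
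\begin{equation}\label{eq:toric}
\cP(\xi)=\vol(U)^{-1}\,\Omega^{2(k+j)}\,\xi_2(b)^{-1}\,\varphi'_0(1)\,T_\xi(\varphi^{(p)}\otimes W_\xi).
\end{equation}

The products in \eqref{eq:collins} correspond to averaging the second factor against $\eta$ as well. That replaces $\varphi'_0(1)$ by a toric period, whose square is the auxiliary $L$-value. Using a single CM point avoids the need for any non-vanishing theorem.

Let $\Xi'\subset\Xi$ consist of those $\xi$ for which $\xi/\xi_0$ is everywhere unramified and $j$ has the same parity as for $\xi_0$. It contains all $\xi_0\rho^n$ with $n\ge0$, for some character $\rho$ of infinite order. A nonzero bounded power series has finitely many zeros in each closed subdisc. So identities in $\Lambda[1/p]$ can be checked on $\Xi'$. On $\Xi'$, the function $b^j$ is a constant unit times $\hat\xi_2(b)$.

\subsection{The factorization}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
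If $q$ does not split, then $K_q^\times$ maps trivially to $\Gamma^-$. So $\xi_q$ is constant on $\Xi$. By the theorem of Tunnell and Saito \cite{Tun,Sai}, there is a unique quaternion algebra $B_q$ for which $\sigma_{B,q}$ has a nonzero $\xi_q$-equivariant functional. It is split when $q$ splits in $K$. The root number is $+1$ exactly when the $B_q$ come from an indefinite algebra $B$. Otherwise all the central values vanish, and $\cL(f,\Xi^{-1})=0$. So assume that $B$ exists.

Let $\varphi=\bigotimes\varphi_q$, and let $S$ contain $p$ and all primes where any of our data is ramified. We apply Waldspurger's formula \cite[Proposition 7]{Wal} to $\partial^j\varphi$ and to its right translate by $\bj$, twisted by the inverse of the central character. These two forms have the same toric period. Using \eqref{eq:norm} at infinity, we get for $\xi\in\Xi'$
\begin{equation}\label{eq:wald}
T_\xi(\varphi)^2=C_1\,\frac{j!\,(k+j-1)!}{(4\pi^2b)^j}\,L^S(f,\xi^{-1},0)\prod_{q\in S}\alpha_q,\qquad
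\alpha_q=\int_{K_q^\times/\Q_q^\times}\langle t\varphi_q,\bj\varphi_q\rangle\,\xi_q^{-1}(t)\,dt.
\end{equation}
Here $C_1\ne0$ is independent of $\xi$. The pairing is the bilinear form on $\sigma_{B,q}$ that transforms by $\omega\circ\Nrd$.

If $q$ does not split, let $\varphi_q$ be the $\xi_q$-eigenvector. Then $\bj\varphi_q$ spans the dual line, so $\alpha_q$ is a nonzero constant.

If $q$ splits, we compute as in \cite{Hs14}. The pairing is $\int W(a(y))W'(a(-y))\omega^{-1}(y)\,d^\times y$, and $\bj=Ja(-b)$. So \eqref{eq:FE} gives
\[ \alpha_q=\omega_q(-1)\,\xi_2(b)\,\gamma(\half,\sigma_q\otimes\xi_2^{-1})\,\zeta(\varphi_q,\xi_2^{-1})^2. \]
For $q\ne p$, let $\varphi_q$ be the twist back of the newvector of $\sigma_q\otimes\xi_{0,2}^{-1}$. Then $\zeta(\varphi_q,\xi_2^{-1})=L(\half,\sigma_q\otimes\xi_2^{-1})$ throughout $\Xi$. As $\xi_1\xi_2=\omega_q$, we get
\[ \alpha_q=\omega_q(-1)\,\xi_2(b)\,\epsilon(\half,\sigma_q\otimes\xi_2^{-1})\,L_{(q)}(\xi_q). \]
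The factor in front of $L_{(q)}$ is a nonzero constant times the value of $\hat\xi$ at a fixed idele. For $q=p$, take $\varphi_p=W_\xi$, which is constant on $\Xi'$. Then
\[ \alpha_p=\pm\xi_2(b)\,\gamma(\half,\sigma_p\otimes\xi_2^{-1})=\pm\xi_2(b)\,\gamma(\half,\sigma_p\otimes\xi_1^{-1})^{-1}. \]

The set $B^\times\wh B^{(p)\times}$ is dense in the adelic group, by weak approximation at $p$ and $\infty$. So there is a form $\varphi'=\varphi'^{(p)}\otimes W_p^\circ$ with $\varphi'_0(1)\ne0$. Since $\Sh$ is surjective, some $\bd$ lifts to $\varphi^{(p)}\otimes\varphi'^{(p)}$. After scaling, $\bd$ is integral.

Comparing \eqref{eq:toric} and \eqref{eq:wald} with \eqref{eq:Lp} gives
\[ \cP(\xi)^2=C\,(\hat\xi/\hat\xi_0)(t_0)\,L_p(f,\xi^{-1})\qquad(\xi\in\Xi'), \]
for a constant $C\ne0$ and a fixed idele $t_0$. Scaling $\bd$ again makes $C$ integral. Take $\gamma$ to be the image of $t_0$.
\end{proof}

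\subsection{The constant}\label{sec:constant}

We now assume the hypotheses of Theorem \ref{thm:constant}. Then $B$ is ramified at the inert primes that divide $N$ to an odd power. Let $R\subset B$ be an order of discriminant $N$ with $R\cap K=\cO_c$. It is unique up to conjugation by $\wh K^\times$, and $\sigma_B^{\wh R^\times}$ is a line \cite{CST}. We may assume that $R_p$ consists of the integral matrices that are upper triangular modulo $N$.

At an inert prime $q\mid N$, we have $R_q=\cO_{K,q}+\cO_{K,q}\bj_q$ with $\bj_q^2\in N\Z_q^\times$. At all other primes, $R_q$ is an Eichler order. Hence $\Nrd\wh R^\times=\wh\Z^\times$, and $U_0(N)$ fixes the characteristic function $1_{\wh R}$.

Identify $B_\R$ with $M_2(\R)$ so that $K^\times\subset\R^\times\mathrm{SO}(2)$ and $\bj=\sqrt b\diag(-1,1)$. Let $\varphi$ span $\sigma_B^{\wh R^\times}$, and define $f_B$ by $\varphi(g)=2^{k/2}(f_B|_kg)(i)$ for $g\in G(\R)$. We call $f_B$ \emph{real} if $\varphi(g\bj_\infty)=\overline{\varphi(g)}$. This can be arranged by scaling, and we assume it. For $p\nmid N$, we call $f_B$ \emph{integrally normalized} if it is also integral and nonzero on the special fibre of the smooth model of the Shimura curve.

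The CM points of the theorem are the elements $h\in\wh B^{(p)\times}$, and $f_B[h]=\Omega^k\varphi_0(h)$. We take $V=\wh\cO_c^\times$, so that $T_\xi$ is a sum over $\Pic(\cO_c)$.

We use the explicit Waldspurger formula of Cai, Shu and Tian \cite[Theorem 1.8]{CST}. Put $u=[\cO_c^\times:\Z^\times]$. In our situation it says that, for $\xi\in\Xi'$,
\[ \frac{|T_\xi(\varphi)|^2}{\|\varphi_j\|_2^2}=\frac{2u^2c\sqrt D\,(k-1)!}{(4\pi)^{k+1}}\cdot\frac{L(f,\xi^{-1},0)}{(f,f)}. \]
Here $\|\varphi_j\|_2$ is the norm of $(2\pi i\sqrt b)^{-j}\partial^j\varphi$ over the Shimura curve, with measure $d\mu$. By \eqref{eq:norm}, this becomes
\begin{equation}\label{eq:CST}
|T_\xi(\varphi)|^2=u^2c\sqrt D\;b^{-j}\,\frac{j!\,(k+j-1)!}{(2\pi)^{k+2j+1}}\;\beta^{-1}\,L(f,\xi^{-1},0).
\end{equation}
The factor $u^2c\sqrt D$ is a unit, because $p$ splits in $K$ and does not divide $c$.

The next lemma is the explicit Shimizu correspondence; compare \cite{Wat}.

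\begin{lem}\label{lem:beta}
Let $\bd_0=(1,\bj)(W^\circ\otimes1_{\wh R})$. Then $\Sh(\bd_0)$ is a unit times $\vol(U_0(N))\,\beta\,\varphi\otimes\varphi$.
\end{lem}

\begin{proof}
By invariance under $\wh R^\times$, there is a constant $A$ with
\[ I_0((h,h')(W^\circ\otimes1_{\wh R}))=A\,\varphi_0(h)\,\overline{\varphi_0(\bj h'\bj^{-1})}. \]
To find $A$, integrate the theta kernel of $R$ against $\bar\varphi$ in the first variable. As a function of $\tau$, the result is the conjugate of a holomorphic form of level $N$ in $\sigma$. So it is a multiple of $\bar f$.

The multiple is read off from the coefficient of $e(-u)$, which is a sum over the elements of $R$ of norm one. That sum is the kernel of a self-adjoint invariant integral operator. Its eigenvalue on holomorphic forms is real, and it does not depend on $B$ or $R$. Therefore $A=\kappa\vol(U_0(N))\beta$, where $\kappa$ is real and depends only on the even integer $k$.

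For an Eichler order in $M_2(\Q)$, Proposition \ref{prop:lift} and Lemma \ref{lem:localshimizu}(ii) show that the lift is $\vol(U_0(N))f(z)f(z')$. The kernel of $I_0$ is $(4\eta)^{k/2}\Theta^{(k)}$, up to a factor of modulus one. Hence $\kappa=\pm1$.

Finally, replace $h'$ by $h'\bj$. Since $f_B$ is real and $b$ is a unit, $\overline{\varphi_0(\bj h')}$ is a unit times $\varphi_0(h')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
\emph{The formula.} The component of $\bd_0$ at $p$ is that of Lemma \ref{lem:localshimizu}(ii). Let $\cP_h$ be the Petersson family of $(1,h)\bd_0^{(p)}$, whose level is the appropriate conjugate of $U_0(N)^{(p)}$. Write $\sim$ for equality on $\Xi'$ up to a constant unit times the value of $\hat\xi$ at a fixed idele. Lemma \ref{lem:beta} and \eqref{eq:toric} give
\begin{equation}\label{eq:Ph}
\cP_h(\xi)\sim\beta\,f_B[h]\,\Omega^{k+2j}\,A_\xi,\qquad A_\xi=T_\xi(\varphi^{(p)}\otimes W_\xi).
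\end{equation}

By uniqueness of toric functionals, $T_\xi(\varphi^{(p)}\otimes W)=A_\xi\,\zeta(W,\xi_2^{-1})$ for $W$ fixed by $\cO_{K,p}^\times$. In particular,
\[ T_\xi(\varphi)=A_\xi\,L(\half,\sigma_p\otimes\xi_2^{-1}). \]
Since $f_B$ is real, the substitution $t\mapsto\bar t$ gives $\overline{T_\xi(\varphi)}\sim T_\xi(\bj\varphi)$. For $q\ne p$, the order $\bj R_q\bj^{-1}$ is conjugate to $R_q$ under $K_q^\times$. The normalizer of $R_q$ acts on $\varphi_q$ by a sign times a power of $q$. So $\bj\varphi_q$ is a unit times a $K_q^\times$-translate of $\varphi_q$. Using \eqref{eq:FE} at $p$, we obtain
\[ \overline{T_\xi(\varphi)}\sim A_\xi\,\zeta(\bj W_p^\circ,\xi_2^{-1})=A_\xi\,\gamma(\half,\sigma_p\otimes\xi_1^{-1})\,L(\half,\sigma_p\otimes\xi_1^{-1}). \]
Multiplying these two expressions and applying \eqref{eq:CST} gives $\Omega^{2(k+2j)}A_\xi^2\sim\beta^{-1}L_p(f,\xi^{-1})$. With \eqref{eq:Ph}, this proves the formula for $\cP_h^2$.

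\emph{Integrality of the constant.} Take $j=0$ and the tensor $(h,h)\bd_0^{(p)}$. At $p$, take the function of Lemma \ref{lem:localshimizu}(i) with $H=1$ on $\Z_p^2$. By Theorem \ref{thm:bound}, the resulting value of $\ell_U$ is integral.

If $p\mid N$, the local lift is $\vol(U_r)\,W_p^\circ\otimes W_p^\circ$. So this value is a unit times $\beta f_B[h]^2$, and we are done. If $p\nmid N$, then for $s,s'\in\Z_p$,
\[ W_p^\circ(a(ss'))=W_p^\circ(a(s))\,W_p^\circ(a(s'))-p^{k-1}\,W_p^\circ(a(s/p))\,W_p^\circ(a(s'/p)). \]
The matrix $a(p)$ lies in $K_{\bar\fp}^\times$. Choose $\varpi\in K^\times$ with valuation $0$ at $\fp$ and $1$ at $\bar\fp$. We have $\varphi_0(\varpi g)=\varpi^k\varphi_0(g)$, and $\varpi$ is a unit in $\cO$. So we obtain
\[ \beta f_B[h]^2-\epsilon\,p^{k-1}\,\beta f_B[\varpi^{(p)}h]^2\in\cO \]
for a unit $\epsilon$. By finiteness of class numbers, $|f_B[th]|_p$ takes finitely many values as $t$ runs over $\wh K^{(p)\times}$. Apply the last relation at a point of this orbit where the value is largest. Since $k\ge2$, it shows that $\beta f_B[th]^2\in\cO$ for all $t$.

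\emph{Parts (a) and (b).} In case (a), $B=M_2(\Q)$ and $R$ is an Eichler order. The product $\beta f_B[h]^2$ is unchanged by real scalings of $f_B$, so we may take $f_B=f$ and $\beta=1$. Up to units, the $f_B[h]$ are the values of $f$ at trivialized curves prime-to-$p$ isogenous to $E$, as in (K2). These curves have infinitely many $j$-invariants modulo $p$, and $f$ is nonzero modulo $p$. So some value is a unit.

In case (b), the point $h$ corresponds to an abelian surface prime-to-$p$ isogenous to $E\times E$. Up to a unit, $f_B[h]$ is the value of $f_B$ at that point in an integral basis of differentials; compare \cite[\S2]{Pra}. Hence $f_B[h]$ is integral. These points have infinitely many distinct ordinary reductions, and $f_B$ vanishes at only finitely many of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
Choose $K$ with $D>4$, in which the primes dividing $pN^+$ split and those dividing $N^-$ are inert. There is an unramified self-dual character $\xi_0$ of type $(k,0)$, and its root number is $+1$. Apply Theorem \ref{thm:constant}(b).
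\end{proof}

Finally we return to \eqref{eq:collins}. Suppose that $p\nmid N$ and that $f_B$ is integrally normalized. Apply \eqref{eq:CST} to Collins's auxiliary character $\eta$, which has type $(k,0)$ and conductor prime to $Np$. It shows that $L_p^*(f,\eta^{-1},0)$ is $\beta$ times a product of two integral combinations of values $f_B[h]$. So $\beta$ divides this $L$-value for every choice of auxiliary data.

\end{document}
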